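\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Pc}{\overline P_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[Connected perimeter by phase-fields: a short proof]
{A short proof of the phase-field approximation of the connected perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dondl, Novaga, Wirth and Wojtowytsch
that a Modica--Mortola energy with a geodesic penalty $\Gamma$-converges to the
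connected perimeter of planar sets. For the lower bound we join the points of a
fixed finite net and keep one component of a superlevel set. The upper bound
turns out to need a condition on the penalty that is missing from the original
statement. We prove it under a condition that is sharp for piecewise affine
cut-off functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the connected perimeter of a planar set $E$, the least
limiting perimeter of connected sets that converge to $E$ in $L^1$. Dondl,
Novaga, Wirth and Wojtowytsch \cite[Theorem 2.6]{DNWW} obtained it as the
$\Gamma$-limit of the Modica--Mortola energy plus a term which penalizes
weighted geodesic distances between points of the phase $\{u\approx1\}$. Our aim
is a simpler proof of their theorem.

Geodesic penalties were used for the Steiner problem in \cite{BLS,BLM}, and the
double integral considered here comes from \cite{DLW,DW}. The limit functional
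is expressed through Steiner trees in \cite{DMNP}. The only earlier proof of the
theorem known to us is that of \cite{DNWW}; all our comparisons refer to the
arXiv version of that paper.

The main difficulty is the lower bound, where a phase-field has to be turned
into a smooth connected set. In \cite{DNWW} the components of a superlevel set
are sorted by area, and those below a logarithmic threshold are discarded with
the help of the isoperimetric inequality. The others are counted and joined by
curves. The curves are then smoothed and rerouted, the small components they
cross are restored, tubes are attached, and the corners are rounded.

We choose the curves first. They join the points of a finite $\delta$-net of $E$
that does not depend on the phase-field. After adding a few small bumps, one
component $A$ of a regular superlevel set contains all the curves. It misses
only an area $O(\delta P(A))$ of $E$, because every small circle around a net
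point either lies in $A$ or meets $\partial A$. So the other components never
have to be examined, and Sard's theorem makes $A$ smooth without any surgery.
The argument needs no rate of decay for the penalty.

From \cite{DNWW} we retain the estimate of the transition region, the averaging
of the penalty to find cheap curves, and the choice of a regular level. The use
of the coarea formula and of a perturbed optimal profile is classical
\cite{Modica}. Lemma \ref{lemma net} is a crude relative of Sz.-Nagy's estimates
for parallel sets \cite{Nagy}, and connected sets crossing the discs of a net
also appear in \cite[Section 2]{BLS}. Lemma \ref{lemma bumps} adapts the usual
bound of capacity by Hausdorff measure \cite[Section 4.7]{EG}. Approximation of
a phase-field along curves fixed beforehand also occurs in \cite{BLM}.

One correction to the statement is necessary. In \cite{DNWW} the penalty carries
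a weight $\eps^{-\kappa}$ with arbitrary $\kappa>0$, and it is asserted to
vanish on the recovery sequence. This holds only if the two cut-off functions in
the penalty do not overlap. If they do, the theorem can be false for large
$\kappa$ (Proposition \ref{proposition sharp}). We prove the lower bound in the
full generality of \cite{DNWW}. We prove the upper bound for all $\kappa$ when
there is no overlap, and for arbitrary cut-off functions in the largest range of
$\kappa$ in which it is true for all of them.

Sections \ref{section sharp} and \ref{section model} introduce the two models,
with one lemma each. The theorem is proved in Section \ref{section limit}.
Section \ref{section extensions} discusses its hypotheses. The appendix contains
the counterexample, which is not used in the proof of the theorem.

\section{Connected Sets from Phase-Fields}

\subsection{The sharp interface functional}\label{section sharp}

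Throughout, $\Omega\subset\R^2$ is open and bounded, functions on $\Omega$ are
extended by zero, and $P(E)=|D\chi_E|(\R^2)$. We call $A$ \emph{admissible} if
it is open and connected, has $C^\infty$ boundary, and $A\Subset\Omega$. In this
case $P(A)=\H^1(\partial A)$. For measurable $E\subset\Omega$ let
\[
\Pc(E)=\inf\Big\{\liminf_{n\to\infty}P(A_n)\ \Big|\
A_n\text{ admissible},\ |A_n\Delta E|\to0\Big\}.
\]
This is the functional $\overline{P^r_{C,cc,\Omega}}$ of \cite{DNWW}. Lower
semicontinuity of the perimeter gives $P\le\Pc$, and small discs show that
$\Pc(E)=0$ if $|E|=0$.

The geometric input of the proof is that a connected planar set nearly fills the
discs around the points of any net it contains.

\begin{lemma}\label{lemma net}
Let $X\subset\R^2$ be a finite set of at least two points, with mutual distances
at least $\delta>0$. If $A\supset X$ is open and connected, then
\[
\Big|\bigcup_{x\in X}B_\delta(x)\setminus A\Big|
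\le18\pi\delta\,\H^1(\partial A).
\]
\end{lemma}

\begin{proof}
Fix $x\in X$. As $A$ is connected and contains both $x$ and a point outside
$B_\delta(x)$, it meets every circle $\partial B_r(x)$ with $0<r<\delta$. Such a
circle either lies in $A$ or meets $\partial A$. The radii of the second kind
form the image of $\partial A\cap B_\delta(x)$ under the $1$-Lipschitz map
$y\mapsto|y-x|$, so in polar coordinates
\[
|B_\delta(x)\setminus A|\le2\pi\delta\,\H^1\big(\partial A\cap B_\delta(x)\big).
\]
Now sum over $x$. A point $y$ lies in at most nine of the discs $B_\delta(x)$,
since the corresponding discs $B_{\delta/2}(x)$ are disjoint subsets of
$B_{3\delta/2}(y)$.
\end{proof}

\subsection{The phase-field functional}\label{section model}

Let $W(z)=z^2(1-z)^2$ and $c_0=\int_0^1\sqrt{2W}\d z$, and fix $0<s<1/2$ and
$\kappa>0$. The cut-off functions $\beta_\eps,F_\eps:\R\to[0,1]$ are monotone
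and Lipschitz, with
\[
\beta_\eps=0,\ F_\eps=1\ \text{ on }(-\infty,1-2\eps^s],\qquad
\beta_\eps=1,\ F_\eps=0\ \text{ on }[1-\eps^s,\infty).
\]
For $u\in W^{1,2}_0(\Omega)$ define
\begin{align*}
\F_\eps(u)&=\frac1{c_0}\int_\Omega\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\d x,\\
d^{F_\eps(u)}(x,y)&=\inf\Big\{\int_\gamma F_\eps(u)\d\H^1\ \Big|\
\gamma\text{ a Lipschitz curve in $\Omega$ from $x$ to $y$}\Big\},\\
\C_\eps(u)&=\int_\Omega\int_\Omega\beta_\eps(u(x))\,\beta_\eps(u(y))\,
d^{F_\eps(u)}(x,y)\d x\d y,\\
\E_\eps(u)&=\F_\eps(u)+\eps^{-\kappa}\,\C_\eps(u).
\end{align*}
Here $\inf\emptyset=\infty$ and $0\cdot\infty=0$, and we set $\E_\eps=\infty$ on
the rest of $L^1(\Omega)$. The distance satisfies the triangle inequality. It is
at most $|x-y|$ whenever the segment $[x,y]$ lies in $\Omega$, and is therefore
continuous with values in $[0,\infty]$.

To evaluate Sobolev functions on curves we use two standard facts
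\cite[Sections 4.7 and 4.8]{EG}, \cite[Chapter 4]{HKM}. First, $\H^1$-almost
every point is a Lebesgue point of a given function in $W^{1,2}(\R^2)$, and we
always use the resulting precise representative. Second, every sequence that
converges in $W^{1,2}(\R^2)$ has a subsequence that converges $\H^1$-almost
everywhere. By truncation and mollification, each
$w\in W^{1,2}_0(\Omega,[0,1])$ thus admits functions
\begin{equation}\label{eq approx}
f_k\in C_c^\infty(\Omega,[0,1]),\qquad
f_k\to w\quad\text{in $W^{1,2}$ and $\H^1$-almost everywhere.}
\end{equation}

The analytic input of the proof is that a function can be raised on a short set
at small cost.

\begin{lemma}\label{lemma bumps}
Let $w\in W^{1,2}_0(\Omega,[0,1])$ and $0<\theta<1$. Let $K\subset\Omega$ be
compact with $\H^1(K)<\infty$, and let $\eta>\H^1(K\cap\{w\le\theta\})$. Then
there is $g\in C_c^\infty(\Omega)$ with
\[
g>\theta\ \text{ on }K,\qquad \|g-w\|_{W^{1,1}}\le C\eta,
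\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $f=f_k$ from \eqref{eq approx} with $k$ large. Then
$\|f-w\|_{W^{1,1}}<\eta$, and by Fatou's lemma on $K$ the compact set
$Z=K\cap\{f\le\theta\}$ has $\H^1(Z)<\eta$. By the definition of $\H^1$ and
compactness, $Z$ is covered by finitely many open discs $B_{r_j}(z_j)$ with
$\sum_jr_j<\eta$, $r_j<1$ and $B_{2r_j}(z_j)\subset\Omega$. Fix
$\phi\in C_c^\infty(B_2,[0,1])$ with $\phi=1$ on $B_1$ and put
\[
g(x)=f(x)+\sum_j\phi\Big(\frac{x-z_j}{r_j}\Big).
\]
Then $g\ge1$ on $Z$ and $g\ge f>\theta$ on $K\setminus Z$. The $j$-th bump has
$W^{1,1}$-norm at most $r_j\|\phi\|_{W^{1,1}}$.
\end{proof}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-limit}\label{section limit}

Let $I_\eps=\{z\mid\beta_\eps(z)F_\eps(z)>0\}$ be the interval, possibly empty,
on which the cut-off functions overlap. The upper bound uses the condition
\begin{equation}\label{eq condition}
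\eps^{2-\kappa}\,|I_\eps|^4\to0\qquad\text{as }\eps\to0.
\end{equation}
It holds for every $\kappa$ if $I_\eps=\emptyset$. Since $|I_\eps|\le\eps^s$, it
also holds for every choice of $\beta_\eps$ and $F_\eps$ if $\kappa<2+4s$.

\begin{theorem}\label{theorem main}
Let $\Omega\subset\R^2$ be open and bounded, and assume \eqref{eq condition}.
Then
\[
\Big[\Gamma(L^1)\text{-}\lim_{\eps\to0}\E_\eps\Big](u)=
\begin{cases}
\Pc(E)&\text{if $u=\chi_E$ with $P(E)<\infty$,}\\
+\infty&\text{otherwise.}
\end{cases}
\]
The $\liminf$-inequality holds without assumption \eqref{eq condition}.
\end{theorem}

\begin{proof}[Proof of the $\limsup$-inequality]
The upper $\Gamma$-limit is lower semicontinuous \cite[Chapter 1]{Braides}. By
the definition of $\Pc$ it therefore suffices, given an admissible set $A$ and
$\eta>0$, to find $u_\eps\to\chi_A$ in $L^1$ with
$\limsup\E_\eps(u_\eps)\le(1+\eta/c_0)P(A)$.

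We use a profile which crosses $I_\eps$ quickly. On $[0,1]$ let
\[
p_\eps=\sqrt{2W}+\eta+\eta\,\frac{\chi_{I_\eps}}{|I_\eps|},
\]
omitting the last term if $I_\eps=\emptyset$. Let $q_\eps$ be the inverse of
$z\mapsto\eps\int_z^1p_\eps^{-1}$, extended by zero to $[0,\infty)$. This
Lipschitz function decreases from $1$ to $0$ within a distance $\eps/\eta$,
solving $\eps q_\eps'=-p_\eps(q_\eps)$ almost everywhere on the way. Set
$u_\eps=q_\eps(\dist(\cdot,A))$. Then $u_\eps\in W^{1,2}_0(\Omega)$ for small
$\eps$, and $u_\eps\to\chi_A$ in $L^1$. As $\partial A$ is smooth,
\[
L_\eps:=\sup_{0<t\le\eps/\eta}\H^1\big(\{\dist(\cdot,A)=t\}\big)\to P(A).
\]
The coarea formula, the substitution $z=q_\eps(t)$ and the bound
$W/p_\eps\le\frac12\sqrt{2W}$ give
\[
\F_\eps(u_\eps)\le\frac{L_\eps}{c_0}\int_0^1\frac{p_\eps}2+\frac W{p_\eps}\d z
\le L_\eps\Big(1+\frac\eta{c_0}\Big).
\]

It remains to estimate the penalty. The layer $N_\eps=\{u_\eps\in I_\eps\}$ has
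width $\tau_\eps=\eps\int_{I_\eps}p_\eps^{-1}\le\eps|I_\eps|^2/\eta$ and area at
most $L_\eps\tau_\eps$. Suppose that $\beta_\eps(u_\eps(x))>0$. Along a shortest
segment from $x$ to $\overline A$ the function $u_\eps$ is non-decreasing, so
$F_\eps(u_\eps)$ vanishes there outside $N_\eps$, and vanishes identically if
$x\notin N_\eps$. The segment thus costs at most $\tau_\eps\chi_{N_\eps}(x)$.
Any two points of $\overline A$ have geodesic distance zero, since $A$ is open
and connected. Hence
\[
\C_\eps(u_\eps)\le2|\Omega|\,\tau_\eps|N_\eps|
\le2|\Omega|L_\eps\,\eta^{-2}\eps^2|I_\eps|^4=o(\eps^\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the $\liminf$-inequality]
Let $u_\eps\to u$ in $L^1(\Omega)$. Passing to a subsequence, we may assume that
$\E_\eps(u_\eps)\to M<\infty$. Then $\C_\eps(u_\eps)\to0$ and
$\int W(u_\eps)\d x=O(\eps)$, so $u=\chi_E$ for some $E\subset\Omega$ by Fatou's
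lemma. We show that $\Pc(E)\le M$, which also gives $P(E)<\infty$. We may assume
that $|E|>0$ and, after removing a null set from $E$, that $|E\cap B_r(x)|>0$
for all $x\in E$ and $r>0$. Write $d_\eps=d^{F_\eps(u_\eps)}$.

\textbf{Step 1.} We claim that $d_\eps(x,y)\to0$ for all $x,y\in E$. Let
$S_\eps=\{u_\eps\ge1-\eps^s\}$. Outside $S_\eps$, either $u_\eps\le1/2$ or
$W(u_\eps)\ge\eps^{2s}/4$. Since $s<1/2$,
\begin{equation}\label{eq bulk}
|E\setminus S_\eps|\le2\|u_\eps-\chi_E\|_{L^1}
+4\eps^{-2s}\int_\Omega W(u_\eps)\d x\to0.
\end{equation}
Take $r$ so small that $B_r(x)\cup B_r(y)\subset\Omega$. Averaging the
inequality $d_\eps(x,y)\le2r+d_\eps(x',y')$ over $x'\in S_\eps\cap B_r(x)$ and
$y'\in S_\eps\cap B_r(y)$ yields
\[
d_\eps(x,y)\le2r+
\frac{\C_\eps(u_\eps)}{|S_\eps\cap B_r(x)|\,|S_\eps\cap B_r(y)|}.
\]
By \eqref{eq bulk} the denominator stays away from zero. The claim follows on
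letting $\eps\to0$ and then $r\to0$.

\textbf{Step 2.} Next we join the points of a net. Fix $0<\delta<1/2$ with
$\pi\delta^2<|E|$, and let $X$ be a maximal subset of $E$ with mutual distances
at least $\delta$. Then $X$ is finite and the discs $B_\delta(x)$, $x\in X$,
cover $E$. In particular $X$ has at least two points. Join one of them to each
of the others by an almost optimal curve for $d_\eps$. The union
$K_\eps\subset\Omega$ of these curves is compact, connected and of finite
length, and by Step 1
\[
\int_{K_\eps}F_\eps(u_\eps)\d\H^1\to0.
\]
Let $G(z)=c_0^{-1}\int_0^z\chi_{[0,1]}\sqrt{2W}$ and
$w_\eps=G(u_\eps)\in W^{1,2}_0(\Omega,[0,1])$. Then $w_\eps\to\chi_E$ in $L^1$,
and $\int|\nabla w_\eps|\d x\le\F_\eps(u_\eps)$ by Young's inequality. For small
$\eps$ we have $G(1-2\eps^s)>1-\delta$, so $F_\eps(u_\eps)=1$ wherever
$w_\eps\le1-\delta$. Hence $\H^1(K_\eps\cap\{w_\eps\le1-\delta\})\to0$, and
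Lemma \ref{lemma bumps} provides $g_\eps\in C_c^\infty(\Omega)$ with
\[
g_\eps>1-\delta\ \text{ on }K_\eps,\qquad g_\eps\to\chi_E\ \text{ in }L^1,\qquad
\int_\Omega|\nabla g_\eps|\d x\le M+o(1).
\]

\textbf{Step 3.} Finally we keep one component. By the coarea formula and Sard's
theorem, $g_\eps$ has a regular value $t_\eps\in(\delta,1-\delta)$ with
$(1-2\delta)\,\H^1(\{g_\eps=t_\eps\})\le\int|\nabla g_\eps|\d x$. Let $A_\eps$
be the component of $\{g_\eps>t_\eps\}$ that contains $K_\eps$. It is
admissible and its boundary lies in $\{g_\eps=t_\eps\}$, so
\[
P(A_\eps)\le\frac M{1-2\delta}+o(1).
\]
Since $g_\eps>\delta$ on $A_\eps$, and by Lemma \ref{lemma net} applied to
$X\subset A_\eps$,
\[
|A_\eps\setminus E|\le\delta^{-1}\|g_\eps-\chi_E\|_{L^1}\to0,\qquad
|E\setminus A_\eps|\le18\pi\delta\,P(A_\eps).
\]
Letting $\delta\to0$, with $\eps$ sufficiently small for each $\delta$, we
obtain admissible sets that converge to $E$ in $L^1$ and have perimeter at most
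$M+o(1)$. Thus $\Pc(E)\le M$.
\end{proof}

\subsection{Further observations}\label{section extensions}

The theorem does not depend on the weight being a power of $\eps$.

\begin{remark}
The lower bound used the penalty only through $\C_\eps(u_\eps)\to0$. So
$\eps^{-\kappa}$ may be replaced by any $\lambda_\eps\to\infty$, and
\eqref{eq condition} then becomes $\lambda_\eps\eps^2|I_\eps|^4\to0$.
\end{remark}

For piecewise affine cut-off functions, \eqref{eq condition} says that
$\kappa<2+4s$. In this case it is necessary as well as sufficient.

\begin{proposition}\label{proposition sharp}
Let $\beta_\eps$ be affine on $[1-2\eps^s,1-\eps^s]$, let $F_\eps=1-\beta_\eps$,
and let $\kappa\ge2+4s$. Then for every disc $E\Subset\Omega$,
\[
\Big[\Gamma(L^1)\text{-}\liminf_{\eps\to0}\E_\eps\Big](\chi_E)>P(E)=\Pc(E).
\]
\end{proposition}

\begin{remark}
As in the proof in \cite{DNWW}, our curves stay in $\Omega$. This is also
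necessary. Let $\Omega$ be the union of two disjoint open squares with a common
side, so that $\Pc(\Omega)=\infty$. If curves could cross that side, the
functions $\min\{1,\dist(\cdot,\partial\Omega)/\eps\}$ would have geodesic
distances $O(\eps)$, and hence bounded energy for $\kappa\le1$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{proposition sharp}}

\begin{proof}
Suppose that $u_\eps\to\chi_E$ in $L^1$ and $\limsup\E_\eps(u_\eps)\le P(E)$
along a sequence $\eps\to0$. Write $\|\cdot\|$ for the norm of $L^2(\R^2)$ and,
suppressing the index $\eps$, set
\[
v=\beta_\eps(u_\eps),\qquad b=v(1-v),\qquad D=\|\nabla v\|.
\]
Note that $b\le v$, $b\le F_\eps(u_\eps)$ and $\|\nabla b\|\le D$.

\textbf{Step 1.} We first bound $D$ from both sides. The functions
$G(\min\{u_\eps,1-2\eps^s\})$ converge to $\chi_E$ in $L^1$. By Young's
inequality and lower semicontinuity of the total variation, the region
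$\{u_\eps<1-2\eps^s\}$ contributes at least $P(E)-o(1)$ to $\F_\eps(u_\eps)$.
Its complement therefore contributes $o(1)$. Since $\nabla v=0$ in that region
and $|\nabla v|\le\eps^{-s}|\nabla u_\eps|$ elsewhere,
\begin{equation}\label{eq D}
D^2=o(\eps^{-1-2s}).
\end{equation}
By \eqref{eq bulk}, $v\to\chi_E$ in $L^1$, and so $\|b\|\to0$. As
$G'(z)=6z(1-z)$ on $[0,1]$, lower semicontinuity also gives
\[
6\|b\|D\ge\int|\nabla G(v)|\d x\ge P(E)-o(1).
\]
Thus $\|b\|D\ge c$ for some $c>0$ and all small $\eps$, and
$R:=\|b\|/(16D)\to0$.

\textbf{Step 2.} We claim that for $x,y\in\Omega$ with $|x-y|\ge R$,
\begin{equation}\label{eq T}
d^{F_\eps(u_\eps)}(x,y)\ge T(x):=
\frac1{2\pi R}\int_{B_R(x)}b-\int_{B_R(x)}|\nabla b|.
\end{equation}
For a smooth function $f\ge0$ and $0<r<R$ we have
\[
\frac1{2\pi R}\int_{\partial B_r(x)}f\d\H^1\le\max_{\partial B_r(x)}f
\le\min_{\partial B_r(x)}f+\int_{\partial B_r(x)}|\nabla f|\d\H^1.
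\]
A Lipschitz curve $\gamma$ from $x$ to $y$ meets all these circles, so
integration in $r$ gives
\[
\frac1{2\pi R}\int_{B_R(x)}f\le\int_\gamma f\d\H^1+\int_{B_R(x)}|\nabla f|.
\]
By \eqref{eq approx} and dominated convergence this holds for $f=b$ as well.
Since $b\le F_\eps(u_\eps)$, we obtain \eqref{eq T}.

\textbf{Step 3.} Let $\rho=\chi_{B_R}/(\pi R^2)$, so that
$T=\frac R2\,\rho*b-\pi R^2\rho*|\nabla b|$. The bounds $\|\rho*b-b\|\le RD$ and
$\|\rho*|\nabla b|\|\le D$ imply
\[
\int bT\d x\ge\frac R2\|b\|\big(\|b\|-(1+2\pi)RD\big)
\ge\frac R4\|b\|^2=\frac{\|b\|^3}{64D}\ge\frac{c^3}{64D^4}.
\]
For small $\eps$ we have $\int_{\Omega\setminus B_R(x)}v\ge|E|/2$ for every $x$.
Together with \eqref{eq T} and $b\le v$, this gives
\[
\C_\eps(u_\eps)\ge\frac{|E|}2\int b\,\max\{T,0\}\d x\ge\frac{c^3|E|}{128D^4}.
\]
By \eqref{eq D} it follows that $\eps^{-2-4s}\C_\eps(u_\eps)\to\infty$. As
$\kappa\ge2+4s$, this contradicts the bound on $\E_\eps(u_\eps)$.
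\end{proof}

\end{document}
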